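\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of #1.\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\hT}{\widehat T}
\allowdisplaybreaks

\begin{document}
\title{Global smoothness and instantaneous filling of vacuum\\
in the Navier--Stokes--Korteweg system with large data}
\author{Claude}
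\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Navier--Stokes--Korteweg system with viscosities $\nu\rho^\al$ and $2\nu(\al-1)\rho^\al$, capillarity $\eps^2\al^2\rho^{2\al-3}$ and pressure $\rho^\gamma$ is studied on the two- and three-dimensional torus. Smooth data of any size with positive density are shown to generate global smooth solutions in an explicit parameter range that reaches into the dispersive regime $\eps>\nu$. In the plane this range is
\[
\tfrac12<\al<1,\qquad 2\al-1<\frac{\eps}{\nu}<\frac{1}{\al\sqrt{2\al-1}},\qquad \gamma\ge1 .
\]
For $\eps=\nu$ it thus contains every $\al<1$ for which the viscous stress is coercive. When $\eps\le\nu$, a class of initial data with vacuum regions is admitted as well. The density then immediately exceeds a multiple of $t^{1/(1-\al)}$, and the flow is smooth for all $t>0$.
\end{abstract}

\section{Introduction}

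The subject of this paper is the system
\begin{equation}\label{nsk}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\[1mm]
(\rho u)_t+\dv(\rho u\otimes u)+\na\rho^\gamma
=2\nu\dv(\rho^\al Du)+2\nu(\al-1)\na(\rho^\al\dv u)\\[1mm]
\hspace*{56mm}+\,\rho\na\big(\mathcal K(\rho)\Delta\rho+\frac12\mathcal K'(\rho)|\na\rho|^2\big),
\end{array}\right.
\end{equation}
where $\nu,\eps>0$, $\gamma\ge1$, $Du=\frac12(\na u+\na u^T)$ and $\mathcal K(\rho)=\eps^2\al^2\rho^{2\al-3}$. It describes a viscous capillary fluid in the sense of Korteweg, Dunn and Serrin (\cite{DS}), with viscosities linked by the Bresch--Desjardins relation. For $\al=1$ it is the quantum Navier--Stokes system. In dimension $n$, the viscous stress is coercive precisely when $\al>1-\frac1n$.

For Korteweg fluids, regular solutions are known to exist locally in time, and globally near equilibrium (\cite{HL}, \cite{DD}, \cite{Ko}). Large data have been treated in classes of weak solutions (\cite{BDL}, \cite{Ju}, \cite{AS}) and in one space dimension (\cite{CH}). Whether large multi-dimensional flows remain smooth was unknown until 2026. Huang, Meng and Zhang (\cite{HMZ}) then gave an affirmative answer for $\al=1$ and $\eps=\nu$; see \cite{HGL} for the Cauchy problem.

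The work closest to ours is that of Gu, Huang, Meng and Zhou (\cite{GHMZ}), who obtained large strong solutions for certain $\al<1$. They assume the {\em non-dispersive} regime $\eps\le\nu$, with $\frac\eps\nu$ not too small, and initial densities bounded away from zero. They further require $\al>\frac{\sqrt5-1}{2}\approx0.62$ if $n=2$, and $\al$ larger than about $0.78$ as well as $\gamma<5\al-\frac73$ if $n=3$. Subsequent papers address the whole space, large-time behavior and the quantum system (\cite{HLZ}, \cite{HM}, \cite{GHL}).\footnote{The numerical thresholds of \cite{GHMZ} are quoted from memory, and we have not been able to compare the hypotheses of \cite{HLZ}, \cite{HM} and \cite{GHL} in full detail. No proof below relies on these papers.}
To our knowledge, for $\al<1$ the question of global regularity has remained open in the dispersive regime $\eps>\nu$, in the lower part of the range of $\al$, and in the presence of initial vacuum.

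\medskip\noindent
{\bf Large solutions on both sides of $\eps=\nu$.}\quad
We consider (\ref{nsk}) on $\Om=\R^n/\mathbb Z^n$. Throughout the paper we assume that
\begin{equation}\label{stand}
n\in\{2,3\},\qquad 1-\tfrac1n<\al\le1,\qquad \gamma\ge1,\qquad\mbox{and}\quad \gamma<6\al-3\ \mbox{ if } n=3,
\end{equation}
and we abbreviate
\begin{equation}\label{kappa}
\theta:=1-\al,\qquad
\Lambda:=\sqrt{\frac{\al(1-(n-1)\theta)}{1-n\theta}}\ \ge1,\qquad
\kappa^\star:=\min\Big\{\frac1\Lambda,\ \frac\eps\nu,\ \frac{\nu}{\eps\Lambda}\Big\}.
\end{equation}
Our main result needs no smallness or symmetry of the data.

\begin{theo}\label{T1}
Let $\al<1$ and
\begin{equation}\label{H}
2\al-1<\kappa^\star .
\end{equation}
Then for all $\rho_0\in C^\infty(\Om)$ with $\rho_0>0$ and all $u_0\in C^\infty(\Om;\R^n)$, the system (\ref{nsk}) has a unique solution $(\rho,u)\in C^\infty(\Om\times[0,\infty))$ with $\rho>0$ and $(\rho,u)(\cdot,0)=(\rho_0,u_0)$.
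\end{theo}

Written out, (\ref{H}) says that
\begin{align*}
&2\al-1<\frac\eps\nu<\frac{1}{\al\sqrt{2\al-1}}&&\mbox{if } n=2,\\
&2\al-1<\frac\eps\nu<\sqrt{\frac{3\al-2}{\al(2\al-1)^3}}\quad\mbox{and}\quad\al>\al_3&&\mbox{if } n=3,
\end{align*}
where $\al_3=0.6766\ldots$ is the real zero of $4\al^3-2\al^2+\al-1$.

To describe the proof, let $z:=\al\rho^{\al-2}\na\rho$, fix a number $\sigma\in\C$ with $\sigma^2=\nu^2-\eps^2$, and put
\begin{equation}\label{V}
V:=u+(\nu+\sigma)z,\qquad v:=\re V,\qquad d:=\nu+\re\sigma>0 .
\end{equation}
Since $\rho z=\na\rho^\al$, the continuity equation is a fast diffusion equation with drift,
\begin{equation}\label{fde}
\rho_t+\dv(\rho v)=d\,\Delta\rho^\al .
\end{equation}
For the Neumann problem without drift, Tao and Winkler (\cite{TW}) recently found a lower bound that does not involve $\inf\rho_0$. Conservation of mass provides a set on which $\rho$ is not small. A Poincar\'e inequality for functions with a large zero set then makes the evolution of $\io\rho^{-j}$ superlinearly damped, and a Moser iteration with time-dependent weights gives a pointwise estimate.

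In Section \ref{s4} we show that this mechanism withstands any drift for which $\io\rho|v|^p$ is bounded with some $p>\frac1{1-\al}$. In Section \ref{s3} we obtain such a bound whenever $1-\frac2p<\kappa^\star$. These two requirements are compatible exactly under (\ref{H}). As the resulting estimates ignore $\inf\rho_0$, they also apply to data with vacuum.

\begin{theo}\label{T2}
Let $\al<1$ and $\eps\le\nu$, and let $p$ satisfy $2\al-1<1-\frac2p<\kappa^\star$. Suppose that $0\le\rho_0\in L^\infty(\Om)$, $\rho_0\not\equiv0$ and $\rho_0^{\al-1/2}\in W^{1,2}(\Om)$, and that
\begin{equation}\label{m0}
m_0=\rho_0v_0-(\nu+\sigma)\na\rho_0^\al\qquad\mbox{with}\quad\io\rho_0|v_0|^p<\infty .
\end{equation}
Then (\ref{nsk}) has a solution $(\rho,u)\in C^\infty(\Om\times(0,\infty))$ such that, as $t\searrow0$, $\rho(\cdot,t)\to\rho_0$ in $L^1(\Om)$ and $(\rho u)(\cdot,t)\to m_0$ in $\mathcal D'(\Om)$. For each $T>0$ there is $C>0$ with
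\begin{equation}\label{rate}
\frac1C\,t^{\frac1{1-\al}}\le\rho(x,t)\le C\qquad\mbox{for all } x\in\Om\mbox{ and } t\in(0,T].
\end{equation}
\end{theo}

Beyond (\ref{H}), our estimates still single out vacuum formation as the only possible singularity. If $n=2$, the hypothesis of the next statement holds for all $\nu,\eps>0$, and the quantum case $\al=1$ is included.

\begin{prop}\label{P3}
Let $\kappa^\star>1-\frac2n$. If a smooth solution of (\ref{nsk}) with positive density has a finite maximal existence time $\Tm$, then $\rho$ is bounded in $\Om\times(0,\Tm)$ and $\liminf_{t\nearrow\Tm}\min_\Om\rho(\cdot,t)=0$.
\end{prop}

\noindent{\bf Remark.}\quad
i) For $n=2$ and $\eps=\nu$, Theorem \ref{T1} settles the regularity question for all $\al\in(\frac12,1)$ and $\gamma\ge1$. For $n=2$ and {\em any} $\nu,\eps>0$, it applies to all $\al$ sufficiently close to $\frac12$. For $n=3$ it reaches down to $\al_3$, the limit of coercivity being $\frac23$. In both dimensions, each admitted $\al$ comes with an interval of dispersive ratios $\frac\eps\nu>1$.

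\smallskip
ii) In Theorem \ref{T2}, $\rho_0$ may vanish on open sets. Condition (\ref{m0}) is a real restriction, however: it requires the fluid to move into the vacuum in accordance with (\ref{fde}). Uniqueness is not claimed there. For one-dimensional flows without capillarity, disappearance of vacuum after a finite time was shown in \cite{LLX}.

\smallskip
iii) Real effective velocities and the link to fast diffusion are well established (\cite{BDL}, \cite{Ju}, \cite{Ha}). The plan of combining an $L^p$ estimate for such a velocity with density bounds from (\ref{fde}) is that of \cite{GHMZ}. A complex velocity was used for inviscid Korteweg fluids in \cite{BDD}, and the substitution in Lemma \ref{alg} is standard in the theory of $L^p$-dissipative operators (\cite{CM}). What we add is the exact range of $p$ for (\ref{nsk}), also for complex $V$, together with the extension of \cite{TW} to (\ref{fde}) and an upper bound for $\rho$ with the correct scaling.

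\medskip
We do not know what happens when (\ref{H}) fails. The two exponents that meet in (\ref{H}), at least, cannot be improved.

\begin{prop}\label{P4}
i) If $1-\frac2p>\kappa^\star$, then the quadratic form $Q$ in (\ref{Q}), which governs the evolution of $\io\rho|V|^p$, takes negative values. It does so at matrices that are real if $\eps\le\nu$, and have symmetric imaginary part if $\eps>\nu$.

ii) If $\al<1$ and $1\le p<\frac1{1-\al}$, then (\ref{fde}) has smooth stationary solutions $(\rho_\delta,v_\delta)$, $\delta\in(0,1)$, with $\rho_\delta>0$, for which $\|\rho_\delta\|_{L^\infty(\Om)}$, $(\io\rho_\delta)^{-1}$ and $\io\rho_\delta|v_\delta|^p$ are bounded but $\min_\Om\rho_\delta\to0$ as $\delta\searrow0$.
\end{prop}

\section{Local existence. An energy estimate}\label{s2}

We write $\|\cdot\|_q$ for the norm in $L^q(\Om)$ and $(\na X)_{ij}=\partial_jX_i$, and we take divergences of matrices row by row. For $A\in\C^{n\times n}$ and vector fields $X$ let
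\[
S_0A:=A-\theta(\tr A)I,\qquad SA:=\nu S_0A-\sigma S_0A^T,
\]
\[
L_0X:=\dv(\rho^\al S_0\na X),\qquad L_1X:=\dv(\rho^\al S_0(\na X)^T).
\]
Note that $z=\na\phi(\rho)$ with $\phi'(\rho)=\al\rho^{\al-2}$, so that $L_0z=L_1z$.

The choice of $\sigma$ removes the capillary term from the momentum equation, regardless of the sign of $\nu-\eps$.

\begin{lem}\label{ident}
Let $(\rho,u)$ be a smooth solution of (\ref{nsk}) with $\rho>0$, and let $D_t:=\partial_t+u\cdot\na$. Then
\begin{equation}\label{uz}
\rho D_tu+\na\rho^\gamma=\nu(L_0+L_1)u+\eps^2L_0z,\qquad \rho D_tz=-L_1u,
\end{equation}
and
\begin{equation}\label{Veq}
\rho D_tV+\na\rho^\gamma=\dv(\rho^\al S\na V).
\end{equation}
\end{lem}
\proof
The viscous terms in (\ref{nsk}) equal $\nu(L_0+L_1)u$. By the generalized Bohm identity (\cite{BCNV}),
\[
\rho\na\big(\mathcal K\Delta\rho+\tfrac12\mathcal K'|\na\rho|^2\big)=\eps^2\big\{\dv(\rho^\al\na z)-\theta\na(\rho^\al\dv z)\big\}=\eps^2L_0z .
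\]
The second equation in (\ref{uz}) is the gradient of $(\rho^\al)_t+\dv(\rho^\al u)=\theta\rho^\al\dv u$. Hence
\[
\rho D_tV+\na\rho^\gamma=\nu L_0u-\sigma L_1u+\eps^2L_0z=\nu L_0V-\sigma L_1V+\big\{\eps^2-(\nu-\sigma)(\nu+\sigma)\big\}L_0z,
\]
and the bracket vanishes.
\qed

Local solvability can be reduced to the theory of second-order parabolic systems.

\begin{lem}\label{loc}
For smooth $(\rho_0,u_0)$ with $\rho_0>0$, there are $\Tm\in(0,\infty]$ and a unique smooth solution of (\ref{nsk}) in $\Om\times[0,\Tm)$ with $\rho>0$ and these data. If $\Tm<\infty$, then $\frac1\rho$ or some spatial derivative of $(\rho,u)$, of order $\ge0$, is unbounded.
\end{lem}
\proof
Regard $h=\phi(\rho)$, $u$ and $z$ as independent unknowns, let $a:=\al\rho^{-\theta}$, and consider
\begin{equation}\label{ext}
\left\{\begin{array}{l}
h_t=\nu a(\Delta h-\dv z)-u\cdot z-a\dv u,\\[1mm]
u_t=\rho^{-1}\big\{\nu(L_0+L_1)u+\eps^2L_0z-\na\rho^\gamma\big\}-u\cdot\na u,\\[1mm]
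z_t=\nu a(\Delta z-\na\dv z)-\na(u\cdot z+a\dv u).
\end{array}\right.
\end{equation}
Up to the factor $-\rho^{-\theta}|\xi|^2$, the principal symbol is $\nu\al$ on $h$. On the components of $(u,z)$ parallel and orthogonal to $\xi$ it is, respectively,
\[
\al\begin{pmatrix}2\nu&\eps^2\\-1&0\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}\nu&\eps^2\\0&\nu\al\end{pmatrix}.
\]
The eigenvalues $\al(\nu\pm\sigma)$, $\nu$ and $\nu\al$ have positive real parts, so (\ref{ext}) is parabolic in the sense of Petrovskii. Such a system has a unique maximal smooth solution, which can be continued as long as it stays in a compact subset of the state space with all spatial derivatives bounded (\cite[Ch.~15, \S\S7--8]{Ta}).

The field $y:=z-\na h$ solves $y_t=\nu a\Delta y+\nu(\dv y)\na a$, so it vanishes if it does so initially. Under the constraint $z=\na h$, (\ref{ext}) is equivalent to (\ref{nsk}).
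\qed

Given $p>2$ and $M>1$, we call smooth data with $\rho_0>0$ {\em $(p,M)$-bounded} if
\[
\io\rho_0\ge\frac1M\qquad\mbox{and}\qquad\|\rho_0\|_\infty+\|\na\rho_0^{\al-1/2}\|_2+\io\rho_0|V(\cdot,0)|^p\le M .
\]
For such data and $T>0$ we write $\hT:=\min\{T,\Tm\}$. Unless stated otherwise, constants may depend on $n,\al,\gamma,\nu,\eps,p,M$ and $T$, but never on $\inf\rho_0$ or $\Tm$.

Our starting point is a Bresch--Desjardins entropy, in a form close to that of \cite{BDZ}.

\begin{lem}\label{energy}
For $(p,M)$-bounded data,
\begin{equation}\label{en}
\sup_{t<\hT}\io\rho\,(|u|^2+|z|^2)+\int_0^{\hT}\!\!\io\rho^\al(|\na u|^2+|\na z|^2)\le C .
\end{equation}
If $n=2$, then $\sup_{t<\hT}\|\rho\|_s\le C(s)$ for each $s<\infty$. If $n=3$, then
\begin{equation}\label{en3}
\sup_{t<\hT}\|\rho\|_{6\al-3}+\int_0^{\hT}\|\rho\|_\infty^{5\al-3}\,dt\le C .
\end{equation}
\end{lem}
\proof
The forms $B_k(X,Y):=-\io Y\cdot L_kX$, $k\in\{0,1\}$, are symmetric. They satisfy $B_1(X,z)=B_0(X,z)$ and $B_0(X,X)\ge(1-n\theta)\io\rho^\al|\na X|^2$. Let $G(\rho):=\frac{\rho^\gamma}{\gamma-1}$ if $\gamma>1$, and $G(\rho):=\rho\ln\rho+1$ if $\gamma=1$. By (\ref{uz}),
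\begin{align*}
\frac d{dt}\io\Big(\frac12\rho|u|^2+G(\rho)\Big)&=-\nu(B_0+B_1)(u,u)-\eps^2B_0(u,z),\\
\frac d{dt}\io\rho\,u\cdot z&=B_1(u,u)-2\nu B_0(u,z)-\eps^2B_0(z,z)-\io z\cdot\na\rho^\gamma,\\
\frac d{dt}\io\frac12\rho|z|^2&=B_0(u,z).
\end{align*}
We add these with weights $1$, $\nu$ and $\eps^2+2\nu^2$. Since $z\cdot\na\rho^\gamma\ge0$, we obtain
\[
\frac d{dt}\io\Big(\frac12\rho|u+\nu z|^2+\frac{\nu^2+\eps^2}2\rho|z|^2+G(\rho)\Big)+\nu B_0(u,u)+\nu\eps^2B_0(z,z)\le0 .
\]
As $\rho|z|^2$ is a constant multiple of $|\na\rho^{\al-1/2}|^2$, the initial value of this functional is bounded in terms of $M$, and (\ref{en}) follows. Together with conservation of mass, (\ref{en}) bounds $\rho^{\al-1/2}$ in $W^{1,2}(\Om)$. The Sobolev inequality gives the asserted $L^s$ bounds.

Now let $n=3$. From $\rho^{2-\al}z=\al\na\rho$ we see that
\[
\io\rho^{2-\al}|z|^4=-\al\io\rho\dv(|z|^2z)\le C\Big(\io\rho^{2-\al}|z|^4\Big)^{\frac12}\Big(\io\rho^\al|\na z|^2\Big)^{\frac12}.
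\]
Thus $g:=\rho^{(3\al-2)/4}$ satisfies $\int_0^{\hT}\|\na g\|_4^4\le C$, and $\|g\|_r\le C$ for $r:=\frac{4(6\al-3)}{3\al-2}$. By the Gagliardo--Nirenberg inequality,
\[
\|\rho\|_\infty^{5\al-3}=\|g\|_\infty^{\frac{r+12}3}\le C\|\na g\|_4^4\,\|g\|_r^{\frac r3}+C\|g\|_r^{\frac{r+12}3},
\]
which completes the proof of (\ref{en3}).
\qed

\section{Upper bounds. An $L^p$ estimate for the effective velocity}\label{s3}

We equip $\C^{n\times n}$ with the real scalar product $\langle A,B\rangle:=\re\sum_{i,j}A_{ij}\overline{B_{ij}}$. For a unit vector $e\in\C^n$ let
\[
\Pi A:=e\otimes g,\qquad\mbox{where } g_j:=\re\sum_i\overline{e_i}A_{ij}.
\]
This is the orthogonal projection onto $\{e\otimes g : g\in\R^n\}$. Testing (\ref{Veq}) with $|V|^{p-2}V$ will lead to
\begin{equation}\label{Q}
Q(A,e):=\big\langle SA,\ A+(p-2)\Pi A\big\rangle .
\end{equation}
The number $\kappa^\star$ originates in the following lemma.

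\begin{lem}\label{alg}
Let $p>2$ satisfy $\kappa:=1-\frac2p<\kappa^\star$. Then there is $c>0$ such that $Q(A,e)\ge c|A|^2$ for all $A$ and all unit vectors $e$. Here $A$ and $e$ are real if $\eps\le\nu$, and complex if $\eps>\nu$.
\end{lem}
\proof
Let $X:=A+(\frac p2-1)\Pi A$ and $Y:=\Pi X=e\otimes g$. Then $|X|\ge|A|$, and
\[
Q(A,e)=\langle S(X-\kappa Y),X+\kappa Y\rangle .
\]
Since $n\theta<1$, $(A,B)_0:=\langle S_0A,B\rangle$ is a scalar product. We denote its norm by $|\cdot|_0$.

Suppose that $Y\ne0$, and put $Z:=S_0^{-1}Y=Y+\frac{\theta}{1-n\theta}(\tr Y)I$. We split $X=X_1+X_2$ with $X_1\in\R Z$ and $(X_2,Z)_0=0$. With $x:=\theta|\tr Y|^2/|g|^2\in[0,\theta]$ we have
\[
(X,Z)_0=\langle X,Y\rangle=|g|^2,\qquad|Z|_0^2=|g|^2\Big(1+\frac x{1-n\theta}\Big),\qquad|Y|_0^2=|g|^2(1-x).
\]
The function $x\mapsto(1-x)(1+\frac x{1-n\theta})$ is nondecreasing on $[0,\frac{n\theta}2]\supset[0,\theta]$ and equals $\Lambda^2$ at $x=\theta$. As $|X_1|_0=|g|^2/|Z|_0$, it follows that
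\begin{equation}\label{YX}
|Y|_0\le\Lambda|X_1|_0\le\Lambda|X|_0 .
\end{equation}
If $Y=0$ we set $X_1:=0$ and $X_2:=X$, and (\ref{YX}) remains true.

{\em The case $\eps>\nu$.} Here $\sigma=i\tau$ with $\tau\in\R$ and $\tau^2=\eps^2-\nu^2$. The map $JA:=-iA^T$ is a skew-symmetric isometry for both scalar products, and $\langle SA,B\rangle=\nu(A,B)_0+\tau(JA,B)_0$. Hence
\begin{equation}\label{Qc}
Q(A,e)=\nu\big(|X|_0^2-\kappa^2|Y|_0^2\big)+2\tau\kappa\,(JX,Y)_0 .
\end{equation}
The component $X_1$ does not contribute to the last term, because
\[
(JZ,Y)_0=-(Z,JY)_0=-\langle Y,JY\rangle=0 .
\]
By (\ref{YX}) we therefore have
\[
Q(A,e)\ge\nu(1-\kappa^2\Lambda^2)|X_1|_0^2+\nu|X_2|_0^2-2|\tau|\kappa\Lambda\,|X_1|_0|X_2|_0 .
\]
The right-hand side is positive definite in $(|X_1|_0,|X_2|_0)$ if $\nu^2(1-\kappa^2\Lambda^2)>\tau^2\kappa^2\Lambda^2$. This is the condition $\kappa<\frac\nu{\eps\Lambda}$.

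{\em The case $\eps\le\nu$.} Now $\sigma\in(-\nu,\nu)$ and $S$ is symmetric, so $Q(A,e)=\langle SX,X\rangle-\kappa^2\langle SY,Y\rangle$. By rotational invariance we may assume $e=e_1$, so that $\Pi$ retains the first row of a matrix. With $X^d$ denoting the diagonal part of $X$,
\begin{equation}\label{Qr}
\begin{split}
Q(A,e_1)={}&(\nu-\sigma)\big(|X^d|_0^2-\kappa^2|\Pi X^d|_0^2\big)
+\sum_{j\ge2}\big\{\nu(1-\kappa^2)X_{1j}^2+\nu X_{j1}^2-2\sigma X_{1j}X_{j1}\big\}\\
&+\sum_{2\le i<j}\big\{\nu X_{ij}^2+\nu X_{ji}^2-2\sigma X_{ij}X_{ji}\big\}.
\end{split}
\end{equation}
The first term is positive definite in $X^d$ by (\ref{YX}), since $\kappa\Lambda<1$. The terms of the first sum are positive definite because $\kappa<\frac\eps\nu$ means $\nu^2(1-\kappa^2)>\sigma^2$. Those of the second sum are so because $|\sigma|<\nu$.
\qed

Only the pressure can therefore make $\io\rho|V|^p$ grow.

\begin{lem}\label{Lp}
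Let $p>2$ with $1-\frac2p<\kappa^\star$, and let $b:=2\gamma-\al-1\ge0$. Then there are $c,C>0$ such that on $(0,\Tm)$,
\begin{equation}\label{Lpe}
\frac d{dt}\io\rho|V|^p+c\io\rho^\al|V|^{p-2}|\na V|^2\le C\Big(\io\rho|V|^p\Big)^{1-\frac2p}\Big(\io\rho^{1+\frac{pb}2}\Big)^{\frac2p}.
\end{equation}
\end{lem}
\proof
The field $|V|^{p-2}V$ is of class $C^1$. Its gradient vanishes where $V=0$. Elsewhere it equals $|V|^{p-2}(\na V+(p-2)\Pi\na V)$, with $\Pi$ formed from $e=V/|V|$. Thus (\ref{Veq}) gives
\[
\frac1p\frac d{dt}\io\rho|V|^p+\int_{\{V\neq0\}}\rho^\al|V|^{p-2}Q\Big(\na V,\frac V{|V|}\Big)\le C\io\rho^\gamma|V|^{p-2}|\na V| .
\]
By Lemma \ref{alg} and Young's inequality, the left-hand side of (\ref{Lpe}) is at most $C\io\rho^{2\gamma-\al}|V|^{p-2}$. H\"older's inequality concludes the proof.
\qed

Conversely, (\ref{fde}) bounds the density in terms of the drift. Truncating near the maximum of $\rho$ yields the exponent dictated by scaling, which will matter when $n=3$.

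\begin{lem}\label{up}
Let $p>n$ and $s\ge1$, and let $\rho>0$ and $v$ be smooth and satisfy (\ref{fde}) in $\Om\times[0,T']$. Put $R:=\max\rho$, $Y:=\max_t\io\rho|v|^p$, and suppose that $\|\rho(\cdot,t)\|_s\le K$ for all $t$. If $R\ge\max\{2\|\rho(\cdot,0)\|_\infty,4K\}$, then
\[
R^{\,1-p\theta+\frac{s(p-n)}n}\le\Gamma\,K^{\frac{s(p-n)}n}\,Y
\]
with some $\Gamma=\Gamma(n,\al,d,p,s)$.
\end{lem}
\proof
Constants in this proof depend only on $n,\al,d,p$ and $s$. For $l\ge\frac R2$ let $a(l):=\sup_t|\{\rho(\cdot,t)>l\}|$. Then $a(l)\le(2K/R)^s\le\frac12$.

The function $f:=(\rho-l)_+$ vanishes at $t=0$. We test (\ref{fde}) with $f$ and use $\rho^{-\theta}\ge R^{-\theta}$ to find
\[
\frac d{dt}\io f^2+d\al R^{-\theta}\io|\na f|^2\le\frac{R^\theta}{d\al}\int_{\{\rho>l\}}\rho^2|v|^2\le\frac1{d\al}R^{\theta+2-\frac2p}\,Y^{\frac2p}\,a(l)^{1-\frac2p}.
\]
By Lemma \ref{poin} and H\"older's inequality, $\|f\|_2^2\le c_1a(l)^{2/n}\|\na f\|_2^2$. Writing $\delta:=\frac1n-\frac1p>0$ and $A:=R^{1+\theta-1/p}Y^{1/p}$, we infer by ODE comparison that $\io f^2\le c_2A^2a(l)^{1+2\delta}$ for all $t$. Therefore
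\[
(h-l)^2a(h)\le c_2A^2a(l)^{1+2\delta}\qquad\mbox{for all } h>l\ge\tfrac R2 .
\]
By Stampacchia's lemma (\cite[Ch.~II, Lemma B.1]{KS}), such a nonincreasing function vanishes at $\frac R2+c_3A\,a(\frac R2)^\delta$. Hence $\frac R2\le c_3A(2K/R)^{s\delta}$, and taking $p$-th powers gives the claim.
\qed

The two preceding estimates close up.

\begin{lem}\label{close}
Let $p>n$ with $1-\frac2p<\kappa^\star$. Then for $(p,M)$-bounded data,
\begin{equation}\label{cl}
\sup_{t<\hT}\Big\{\|\rho\|_\infty+\io\rho|V|^p\Big\}+\int_0^{\hT}\!\!\io\rho^\al|V|^{p-2}|\na V|^2\le C .
\end{equation}
\end{lem}
\proof
Fix $T'<\hT$, and let $R$ and $Y$ be the maxima of $\|\rho\|_\infty$ and $\io\rho|V|^p$ over $[0,T']$. By (\ref{Lpe}),
\begin{equation}\label{Yint}
Y^{\frac2p}\le C+C\int_0^{T'}\Big(\io\rho^{1+\frac{pb}2}\Big)^{\frac2p}dt .
\end{equation}
If $n=2$, Lemma \ref{energy} bounds the right-hand side. Since $|v|\le|V|$, Lemma \ref{up} with a sufficiently large $s$ then bounds $R$.

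If $n=3$, we apply Lemma \ref{up} with $s=6\al-3$. As $1-p\theta+(2\al-1)(p-3)=(3\al-2)(p-2)$, it shows that
\begin{equation}\label{RY}
R^{(3\al-2)(2-\frac4p)}\le C+CY^{\frac2p}.
\end{equation}
Let $\beta:=b-\frac4p(3\al-2)$. By the first bound in (\ref{en3}), the integrand in (\ref{Yint}) is at most $C(1+\|\rho\|_\infty)^{\beta_+}$. The second bound in (\ref{en3}) then yields
\[
Y^{\frac2p}\le C(1+R)^{(\beta-5\al+3)_+}.
\]
The hypothesis $\gamma<6\al-3$ is equivalent to $\beta-5\al+3<(3\al-2)(2-\frac4p)$, and the latter number is positive. So (\ref{RY}) bounds $R$, and hence $Y$.

In both cases the bounds do not depend on $T'$. Integrating (\ref{Lpe}) gives the rest of (\ref{cl}).
\qed

\section{Lower bounds. Positivity despite a drift}\label{s4}

This section uses only (\ref{fde}). We assume that $\al<1$ and $p\theta>1$, so that $p>n$. We let $\rho>0$ and $v$ be smooth, satisfy (\ref{fde}) in $\Om\times[0,T')$, and obey
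\begin{equation}\label{K}
\rho\le K,\qquad\io\rho\ge\frac1K,\qquad\io\rho|v|^p\le K\qquad\mbox{for all } t\in[0,T').
\end{equation}
Constants in this section depend only on $n,\al,d,p$ and $K$. We put $q:=\frac{2p}{p-2}$ and note that $2<q<\frac{2n}{(n-2)_+}$.

In the evolution of negative powers, the drift appears with the factor $\rho^{\theta-1/p}$, which is small where $\rho$ is small.

\begin{lem}\label{neg}
For $j\ge1$ and $\psi:=\rho^{-(j+\theta)/2}$ we have
\begin{equation}\label{nege}
\frac d{dt}\io\rho^{-j}+d\al\|\na\psi\|_2^2\le\frac{K^{2/p}}{d\al}\,j^2\,\big\|\rho^{\theta-\frac1p}\psi\big\|_q^2 .
\end{equation}
\end{lem}
\proof
By (\ref{fde}) and Young's inequality,
\begin{align*}
\frac d{dt}\io\rho^{-j}&=-j(j+1)d\al\io\rho^{-j-2-\theta}|\na\rho|^2+j(j+1)\io\rho^{-j-1}v\cdot\na\rho\\
&\le-\frac{2j(j+1)}{(j+\theta)^2}\,d\al\,\|\na\psi\|_2^2+\frac{j(j+1)}{2d\al}\io\rho^{\theta-j}|v|^2 .
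\end{align*}
Here $2j(j+1)\ge(j+\theta)^2$ and $j(j+1)\le2j^2$. It remains to apply H\"older's inequality to $\rho^{\theta-j}|v|^2=(\rho^{\theta-1/p}\psi)^2(\rho^{1/p}|v|)^2$.
\qed

As in \cite{TW}, the mass bound and the Poincar\'e inequality provide a first estimate that forgets the initial state. The small factor just mentioned lets us absorb the drift.

\begin{lem}\label{start}
There is $M_0\ge1$ such that $\io\rho^{-1}(\cdot,t)\le M_0\,t^{-1/\theta}$ whenever $0<t<\min\{1,T'\}$.
\end{lem}
\proof
Let $\psi:=\rho^{-(1+\theta)/2}$. By (\ref{K}), $\frac1K\le\frac1{2K}+K|\{\rho\ge\frac1{2K}\}|$. Hence $(\psi-(2K)^{(1+\theta)/2})_+$ vanishes on a set of measure at least $\frac1{2K^2}$. Lemma \ref{poin} and the Sobolev inequality give
\begin{equation}\label{ps}
\|\psi\|_q^2\le c_1\|\na\psi\|_2^2+c_1 .
\end{equation}
For $\delta>0$, distinguishing $\rho<\delta$ from $\rho\ge\delta$ shows that
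\[
\big\|\rho^{\theta-\frac1p}\psi\big\|_q\le\delta^{\theta-\frac1p}\|\psi\|_q+K^{\theta-\frac1p}\delta^{-\frac{1+\theta}2}.
\]
Since $\theta>\frac1p$, we can fix $\delta$ so small that (\ref{nege}) with $j=1$ and (\ref{ps}) imply
\[
\frac d{dt}\io\rho^{-1}+c_2\|\psi\|_q^2\le c_3 .
\]
With $y:=\io\rho^{-1}$, Jensen's inequality gives $\|\psi\|_q^2\ge\|\psi\|_2^2\ge y^{1+\theta}$. Thus $y'+c_2y^{1+\theta}\le c_3t^{-1/\theta-1}$ for $t<1$, and Lemma \ref{ode} applies with $\beta=\frac1\theta$.
\qed

A Moser iteration with weights in time now turns this into a pointwise bound.

\begin{lem}\label{low}
There is $c>0$ such that $\rho(x,t)\ge c\,\min\{t,1\}^{1/\theta}$ for all $x\in\Om$ and $t\in(0,T')$.
\end{lem}
\proof
The hypotheses are invariant under forward shifts in time, so it suffices to consider $t<1$. For $k\ge0$ let
\[
j_k:=\theta+2^k\al,\qquad y_k:=\io\rho^{-j_k}.
\]
Then $j_0=1$, $j_k+\theta=2j_{k-1}$ and $2^k\al\le j_k\le2^k$.

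Fix $k\ge1$ and take $j=j_k$ in Lemma \ref{neg}. Then $\psi=\rho^{-j_{k-1}}$, so that $\|\psi\|_1=y_{k-1}$ and $\|\psi\|_q^2\ge\|\psi\|_2^2\ge y_k^{1+\theta/j_k}$. Using $\rho\le K$ in (\ref{nege}) and adding $\frac{2j_k}\theta\|\psi\|_q^2$ to both sides, we obtain
\[
y_k'+\frac{2j_k}\theta\,y_k^{1+\frac\theta{j_k}}+d\al\|\na\psi\|_2^2\le c_1 4^k\|\psi\|_q^2
\]
with $c_1\ge1$. As $q<\frac{2n}{(n-2)_+}$, the Gagliardo--Nirenberg and Young inequalities provide $c_2,c_3>0$ such that
\[
\lambda\|\psi\|_q^2\le d\al\|\na\psi\|_2^2+c_2\lambda^{c_3}\|\psi\|_1^2\qquad\mbox{for all }\lambda\ge1 .
\]
Choosing $\lambda=c_14^k$, we find $B>1$ independent of $k$ with
\begin{equation}\label{rec}
y_k'+\frac{2j_k}\theta\,y_k^{1+\frac\theta{j_k}}\le B^ky_{k-1}^2 .
\end{equation}

Define $M_k:=B^kM_{k-1}^2$, with $M_0$ from Lemma \ref{start}. We claim that $y_k\le M_kt^{-j_k/\theta}$ for all $k$. For $k=0$ this is Lemma \ref{start}. If it holds for $k-1$, then the right-hand side of (\ref{rec}) is at most $M_kt^{-j_k/\theta-1}$. Lemma \ref{ode} with $\beta=j_k/\theta\ge1$ and $a=2\beta$ then gives the claim for $k$.

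Finally, $2^{-k}\ln M_k=\ln M_0+\sum_{i=1}^ki2^{-i}\ln B\le\ln(M_0B^2)$. Therefore
\[
\Big\|\frac1{\rho(\cdot,t)}\Big\|_{j_k}\le M_k^{1/j_k}\,t^{-\frac1\theta}\le(M_0B^2)^{\frac1\al}\,t^{-\frac1\theta},
\]
and we let $k\to\infty$.
\qed

\section{Higher regularity. Proof of the main results}\label{s5}

Once vacuum is excluded, (\ref{cl}) is a subcritical bound and linear parabolic theory applies.

\begin{lem}\label{reg}
Let $p>n$ with $1-\frac2p<\kappa^\star$, and let the data be $(p,M)$-bounded. Suppose that $0\le t_0<t_1<\hT$ and $\rho\ge\delta>0$ in $\Om\times(t_0,\hT)$. Then each derivative of $(\rho,u)$ is bounded in $\Om\times[t_1,\hT)$, by a constant that additionally depends only on its order, on $\delta$ and on $t_1-t_0$.
\end{lem}
\proof
All norms in this proof refer to cylinders $\Om\times(t',\hT)$. In each step we multiply by a cut-off function in time and increase $t'\in[t_0,t_1)$ slightly.

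By (\ref{cl}), $|V|^{p/2}$ is bounded in $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$. Hence $V$ is bounded in $L^r$ with $r:=\frac{p(n+2)}n>n+2$. We read (\ref{fde}) as the uniformly parabolic equation
\[
\rho_t-\dv(d\al\rho^{-\theta}\na\rho)=-\dv(\rho v)
\]
with $\rho v$ bounded in $L^r$. Since $r>n+2$, the De Giorgi--Nash estimate bounds $\rho$ in a H\"older space (\cite[Theorem III.10.1]{LSU}). The coefficient is therefore uniformly continuous, and the $L^r$ theory for equations in divergence form (\cite{Kr}) bounds $\na\rho$ in $L^r$. Thus $z$ and $u=v-dz$ are bounded in $L^r$.

By (\ref{ext}), the pair $U:=(u,z)$ solves
\[
U_t-\rho^{-\theta}\mathcal AU=f .
\]
Here $\mathcal A$ is a second-order operator with constant coefficients such that $\partial_t-\mathcal A$ is parabolic in the sense of Petrovskii. The term $f$ is a sum of expressions $F(\rho)U_i\partial_jU_k$ and $F(\rho)U_i$ with smooth $F$. For such systems with H\"older continuous leading coefficients, $W^{2,1}_m$ estimates for $1<m<\infty$ and Schauder estimates are available (\cite{So}, \cite[\S VII.10]{LSU}).

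By (\ref{en}), $\na U$ is bounded in $L^2$. Suppose that $\na U$ is bounded in $L^s$ for some $s\in[2,\infty)$. Then $f$ is bounded in $L^m$, where $\frac1m=\frac1s+\frac1r<1$, and so $U$ is bounded in $W^{2,1}_m$. If $m\le n+2$, the parabolic Sobolev embedding bounds $\na U$ in $L^{s'}$ whenever
\[
\frac1{s'}>\frac1s-\Big(\frac1{n+2}-\frac1r\Big).
\]
The bracket is a fixed positive number, so after finitely many steps $m>n+2$. Then $U$, $\na U$ and $f$ are bounded in a H\"older space. Since $\na\phi(\rho)=z$ and $\phi(\rho)_t=-u\cdot z-\al\rho^{-\theta}\dv u$, each gain in the regularity of $U$ passes to $\rho$. Repeated use of the Schauder estimates completes the proof.
\qed

The continuation criterion is now immediate.

\medskip
\proofof{Proposition \ref{P3}}
Choose $p>n$ with $1-\frac2p<\kappa^\star$. The data are $(p,M)$-bounded for some $M$, so Lemma \ref{close} with $T=\Tm$ bounds $\rho$ from above. If $\rho$ were also bounded away from zero near $\Tm$, then Lemma \ref{reg} would contradict Lemma \ref{loc}.
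\qed

Combined with Section \ref{s4}, it yields global existence.

\medskip
\proofof{Theorem \ref{T1}}
By (\ref{H}) we can choose $p$ with $2\al-1<1-\frac2p<\kappa^\star$. The first inequality means $p\theta>1$; in particular $p>n$. Suppose that $\Tm<\infty$. Lemma \ref{close} and conservation of mass give (\ref{K}) on $[0,\Tm)$. By Lemma \ref{low}, $\rho$ is bounded away from zero in $\Om\times(\frac12\Tm,\Tm)$, contrary to Proposition \ref{P3}. Uniqueness is contained in Lemma \ref{loc}.
\qed

Since no constant has involved $\inf\rho_0$, data with vacuum can be reached by approximation.

\medskip
\proofof{Theorem \ref{T2}}
Let $f_k$ and $g_k$ be standard mollifications of $\rho_0^{\al-1/2}$ and of $\rho_0^{1/p}v_0\in L^p(\Om)$, respectively. Define
\[
\rho_{0k}:=\Big(f_k+\frac1k\Big)^{\frac2{2\al-1}},\qquad u_{0k}:=\rho_{0k}^{-1/p}g_k-(\nu+\sigma)\na\phi(\rho_{0k}).
\]
These data are real because $\eps\le\nu$, and they are $(p,M)$-bounded with $M$ independent of $k$. Moreover $\rho_{0k}\to\rho_0$ in $L^s(\Om)$ for all $s<\infty$, and
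\[
\rho_{0k}u_{0k}=\rho_{0k}^{1-1/p}g_k-(\nu+\sigma)\na\rho_{0k}^\al\to m_0\qquad\mbox{in }\mathcal D'(\Om).
\]
Let $(\rho_k,u_k)$ be the corresponding global solutions from Theorem \ref{T1}. By Lemmas \ref{close} and \ref{low}, they satisfy (\ref{rate}) with $C$ independent of $k$. By Lemma \ref{reg}, a subsequence converges in $C^\infty_{loc}(\Om\times(0,\infty))$ to a solution $(\rho,u)$ of (\ref{nsk}) that satisfies (\ref{rate}).

It remains to identify the initial values. By (\ref{uz}), $\partial_t\rho_k$ and $\partial_t(\rho_ku_k)$ are divergences of fields that are bounded in $L^2((0,1);L^1(\Om))$, thanks to (\ref{en}) and (\ref{cl}). Hence for smooth test functions $\varphi$ and $\Phi$, and for $t<1$,
\[
\Big|\io(\rho_k(\cdot,t)-\rho_{0k})\varphi\Big|+\Big|\io\big((\rho_ku_k)(\cdot,t)-\rho_{0k}u_{0k}\big)\cdot\Phi\Big|\le C(\varphi,\Phi)\sqrt t .
\]
Letting $k\to\infty$ and then $t\searrow0$ gives both convergences in $\mathcal D'(\Om)$. Finally, $\rho^{\al-1/2}(\cdot,t)$ is bounded in $W^{1,2}(\Om)\cap L^\infty(\Om)$ for $t\in(0,1)$. So $\{\rho(\cdot,t)\}_{t\in(0,1)}$ is relatively compact in $L^1(\Om)$, and $\rho(\cdot,t)\to\rho_0$ in this space.
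\qed

\section{Optimality of the exponents. Proof of Proposition \ref{P4}}

Part i) follows by tracing the cases of equality in Lemma \ref{alg}. Part ii) uses densities at rest.

\medskip
\proofof{Proposition \ref{P4}}
i) Let $e=e_1$ and $\kappa=1-\frac2p$, and let $E_{ij}$ denote the matrix units. For each $X$ below we take $A=X-\kappa\Pi X$. Put $\zeta:=\Lambda^2/\al$ and $X^\star:=\zeta^{-1}S_0^{-1}E_{11}$. Then $X^\star$ is real and diagonal, and
\[
\Pi X^\star=E_{11},\qquad|X^\star|_0^2=\zeta^{-1},\qquad|E_{11}|_0^2=\al .
\]
If $\eps\le\nu$, then $\kappa>\frac1\Lambda$ or $\kappa>\frac\eps\nu$. By (\ref{Qr}), the choices $X=X^\star$ and $X=E_{12}+\frac\sigma\nu E_{21}$ give
\[
Q=\frac{\nu-\sigma}\zeta(1-\kappa^2\Lambda^2)\qquad\mbox{and}\qquad Q=\frac{\eps^2-\kappa^2\nu^2}\nu,
\]
respectively, and one of these numbers is negative. If $\eps>\nu$, then $\kappa>\frac\nu{\eps\Lambda}$. By (\ref{Qc}), the choice $X=X^\star-i\frac{\tau\kappa}\nu E_{11}$ gives
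\[
Q=\frac\nu\zeta\Big(1-\frac{\kappa^2\Lambda^2\eps^2}{\nu^2}\Big)<0 .
\]

ii) Let $\beta:=\frac p{1-p\theta}$, $\rho_\delta(x):=(\sin^2(\pi x_1)+\delta)^\beta$ and $v_\delta:=d\,\na\phi(\rho_\delta)$. Then $\rho_\delta v_\delta=d\,\na\rho_\delta^\al$, so (\ref{fde}) holds. Moreover
\[
\rho_\delta|v_\delta|^p\le(\pi d\al\beta)^p(\sin^2(\pi x_1)+\delta)^{\beta(1-p\theta)-p}=(\pi d\al\beta)^p .
\]
The bounds on $\|\rho_\delta\|_\infty$ and $\io\rho_\delta$ are evident, while $\min\rho_\delta=\delta^\beta$.
\qed

\section{Appendix}

\subsection{A Poincar\'e inequality for functions with a large zero set}

Both density bounds rest on the following classical fact.

\begin{lem}\label{poin}
For each $\eta\in(0,1]$ there is $C=C(n,\eta)$ such that $\|f\|_2\le C\|\na f\|_{\frac{2n}{n+2}}$ whenever $f\in W^{1,2}(\Om)$ satisfies $|\{f=0\}|\ge\eta$.
\end{lem}
\proof
Let $\bar f:=\io f$. Integration over $\{f=0\}$ gives $\sqrt\eta\,|\bar f|\le\|f-\bar f\|_2$. The Sobolev--Poincar\'e inequality gives $\|f-\bar f\|_2\le C\|\na f\|_{\frac{2n}{n+2}}$.
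\qed

\subsection{An ODE comparison argument}

The time weights in Section \ref{s4} were handled by a variant of a lemma from the appendix of \cite{TW}.

\begin{lem}\label{ode}
Let $a,b,\beta>0$, and let $0\le y\in C^0([0,T))\cap C^1((0,T))$ satisfy $y'+ay^{1+1/\beta}\le b\,t^{-\beta-1}$ on $(0,T)$. Then
\[
y(t)\le\max\Big\{\Big(\frac{2\beta}a\Big)^\beta,\ \frac b\beta\Big\}\,t^{-\beta}\qquad\mbox{for all } t\in(0,T).
\]
\end{lem}
\proof
Let $N$ denote the maximum and put $\bar y:=Nt^{-\beta}$. Then
\[
\bar y'+a\bar y^{1+1/\beta}=(aN^{1/\beta}-\beta)Nt^{-\beta-1}\ge\beta Nt^{-\beta-1}\ge b\,t^{-\beta-1}.
\]
Since $\bar y>y$ near $t=0$, the claim follows by comparison.
\qed

\end{document}
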